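# Sparse domination of sharp variational truncations: two short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De França Silva and Zorin-Kranich obtained sparse domination of sharp variational truncations from two theorems. One is an abstract sparse domination principle on spaces of homogeneous type. The other is a weak type (1,1) bound for the nontangential variation. We give short proofs of both at full strength. The first proof treats the adjacent dyadic systems independently. The second bounds the error caused by the sharp cutoff by a Marcinkiewicz integral. The only external estimate we use is the Hardy–Littlewood weak type inequality.

## 1. Statements

### The abstract principle

Let $(X,\rho,\mu)$ be a space of homogeneous type: $\rho$ is a quasi-metric, the balls $B(y,s)=\{x:\rho(x,y)<s\}$ have positive finite measure, and $\mu$ is doubling. Let $\mathcal D^\alpha$ be adjacent systems of dyadic cubes [FZ, HK]. A cube remembers its system and its generation. We use only two properties.

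**(D1)** Each system is a union of generations $\mathcal D^\alpha_k$, $k\in\mathbb Z$. Each generation is a countable family of disjoint sets of positive finite measure. If $Q\in\mathcal D^\alpha_k$ and $P\in\mathcal D^\alpha_l$ with $l<k$, then $Q\cap P=\emptyset$ or $Q\subset P$. In the second case, $P$ is an *ancestor* of $Q$ and $Q$ is a *descendant* of $P$.

**(D2)** There is $\kappa\ge1$ such that for all $y\in X$ and $s>0$, some cube $Q$ of some system satisfies
$$B(y,2s)\subset Q,\qquad \mu(Q)\le\kappa\,\mu(B(y,s)).$$

Property (D2) follows from doubling, since adjacency provides a cube with $B(y,2s)\subset Q\subset B(y,Cs)$.

A family of cubes is *$\eta$-sparse* if its members $Q$ contain pairwise disjoint subsets of measure at least $\eta\mu(Q)$.

Let $F(y,s,t)\in[0,\infty]$ be defined for $y\in X$ and $0<s\le t<\infty$. We call $F$ *monotone* if $F(y,s',t')\le F(y,s,t)$ whenever $[s',t']\subset[s,t]$. We call it *subadditive* if $F(y,s,t)\le F(y,s,u)+F(y,u,t)$ whenever $s\le u\le t$. Put
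$$\mathcal N_QF(x)=1_Q(x)\sup\{F(y,s,t):\ \rho(x,y)<s<t,\ B(y,t)\subset Q\},\qquad \mathcal N=\mathcal N_X.$$
The condition $B(y,t)\subset Q$ is equivalent to the condition $t\le\operatorname{dist}(y,X\setminus Q)$ used in [FZ].

**Theorem A.** *Let $0<\eta<1$ and $\epsilon=(1-\eta)/\kappa$. Let $F$ be monotone and subadditive. Suppose that for every cube $Q$ there is $c_Q\ge0$ with*
$$\mu\{\mathcal N_QF>c_Q\}\le\epsilon\,\mu(Q).$$
*Then there are $\eta$-sparse families $\mathcal S^{\alpha,k_0}\subset\mathcal D^\alpha$ such that, at every point of $X$,*
$$\mathcal NF\le\liminf_{k_0\to-\infty}\sum_\alpha\sum_{Q\in\mathcal S^{\alpha,k_0}}c_Q1_Q.$$

This contains [FZ, Theorem 1.1], which gives the inequality almost everywhere for some $\epsilon,\eta>0$.

### Sharp variational truncations

Let $K$ be a measurable kernel on $\mathbb R^d$ with
$$|K(x,z)|\le\frac{C_K}{|x-z|^d},\qquad |K(x,z)-K(y,z)|\le\omega\Big(\frac{|x-y|}{|x-z|}\Big)\frac1{|x-z|^d},$$
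where the second bound is assumed for $|x-z|>2|x-y|>0$. The function $\omega\ge0$ is subadditive, and $\|\omega\|_{\rm Dini}=\int_0^1\omega(u)\,du/u<\infty$. Every $\omega$-Calderón–Zygmund kernel in the sense of [FZ] has these properties.

Define, with the usual modification for $r=\infty$,
$$Tf(x,s,t)=\int_{s<|x-z|<t}K(x,z)f(z)\,dz,$$
$$F_f(x,s,t)=\sup_{s\le t_1<\dots<t_J\le t}\Big(\sum_{j<J}|Tf(x,t_j,t_{j+1})|^r\Big)^{1/r}.$$
The centered variation and the nontangential variation of aperture $a>0$ are
$$V_0f(x)=\sup_{s<t}F_f(x,s,t),\qquad V_af(x)=\sup_{s<t,\ |x-y|<as}F_f(y,s,t).$$
In [FZ] these operators are written $\mathcal N_a\circ\dot{\mathcal V}^r\circ\mathcal T$.

**Theorem B.** *Let $2\le r\le\infty$, $a>0$, and $L=(1+a)^dC_K+\|\omega\|_{\rm Dini}$. For all $f\in L^1(\mathbb R^d)$ and $\lambda>0$,*
$$|\{V_af>V_0f+\lambda\}|\le C_d\,L\,\frac{\|f\|_1}{\lambda}.$$
*In particular, if $V_0$ has weak type $(1,1)$, then so does $V_a$.*

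For $r>2$, the last sentence is [FZ, Theorem 1.5]. The two theorems combine to give the result in the title.

**Corollary C.** *Let $2\le r\le\infty$ and suppose that $V_0$ has weak type $(1,1)$. Fix adjacent systems on $\mathbb R^d$, and let $\eta,\epsilon$ be as in Theorem A. For every $f\in L^1_{\rm loc}$ there are $\eta$-sparse families $\mathcal S^{\alpha,k_0}\subset\mathcal D^\alpha$ with*
$$V_1f\le\epsilon^{-1}\|V_1\|_{L^1\to L^{1,\infty}}\liminf_{k_0\to-\infty}\sum_\alpha\sum_{Q\in\mathcal S^{\alpha,k_0}}\langle|f|\rangle_Q1_Q,$$
*where $\langle\cdot\rangle_Q$ denotes the average over $Q$.*

## 2. Previous proofs and what is new

**Theorem A.** The proof in [FZ] follows Lacey [La] and Hytönen, Roncal and Tapiola [HRT]. The stopping children of a cube are drawn from all the systems, so the selected cubes do not form a tree. The proof therefore needs repeated pruning, a quasi-metric chain estimate, a Carleson packing estimate, and the theorem that Carleson families are sparse.

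The simplest method known to us is Lerner's [Le], developed in [LO, Lo, LLO, DP]. A version for monotone subadditive functions of pairs of cubes appears in [ZK, §2.3]. This method works in one system and stops at cubes where an exceptional set becomes dense. For quantities localized to balls, it produces enlarged cubes. To recover Theorem A from it, one must also discretize $F$, transfer the enlarged cubes to the adjacent systems, prove that the transferred families are sparse, and deal with repeated cubes.

We keep the standard density rule, but run it **independently in each system**. Independent treatment of the systems is classical for the maximal function, which involves one scale at a time. The new observation is that it also works for a subadditive function of a whole interval of scales: a cube that serves two scales serves the entire interval between them. Sparseness is then immediate, and there is no transfer step. The proof uses neither Lebesgue differentiation nor a comparison of a cube with its parent. Given (D1) and (D2), it does not use the quasi-triangle inequality.

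**Theorem B.** The difficulty is that moving the center of a sharp truncation creates errors on thin spherical shells. There are two existing approaches.

- In [FZ], the errors are bounded by the nontangential variation of the averages of $|f|$. That operator is controlled using Lépingle's inequality and the square function theory of Krause and Zorin-Kranich [KZ]. As [FZ] notes, the square function alone suffices. Its weak type bound is proved by an $L^2$ almost orthogonality argument followed by a Calderón–Zygmund decomposition; see [ZK, §3].
- Duong, Li and Yang [DLY] treat the related grand maximal truncation; see also [WWX]. Hölder's inequality on the shells gives $M(|f|^q)^{1/q}$ with $q>1$, where $M$ is the Hardy–Littlewood maximal operator. A separate Calderón–Zygmund argument then reaches the endpoint.

The Lemma in Section 4 reaches the endpoint directly, using Tonelli's theorem and symmetry. It needs no martingales, no square function theorem, no $L^p$ estimate with $p>1$, and no decomposition of $f$.

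The splitting into kernel and boundary errors is standard [MTX, FZ, DLY]. Estimate (6) below is a continuous form of the count of Calderón–Zygmund cubes meeting a sphere, as used in [CJRW]. The Marcinkiewicz integral is classical [St, Chapter I]. What is new is the Lemma, which bounds the shell errors by that integral, and the resulting proof.

## 3. Proof of Theorem A

Let $E_P=\{\mathcal N_PF>c_P\}$. For $s<t$,
$$B(y,t)\subset P\ \text{ and }\ B(y,s)\not\subset E_P\quad\Longrightarrow\quad F(y,s,t)\le c_P.\tag{1}$$
To see this, evaluate $\mathcal N_PF$ at a point of $B(y,s)\setminus E_P$.

**Selection.** Fix $k_0$. In each system separately, go through the generations $k_0,k_0+1,\dots$ in order. Select $Q$ if and only if
$$\mu(Q\cap E_P)\ge\mu(Q)/\kappa\quad\text{for every selected ancestor }P\text{ of }Q.$$
In particular, all cubes of generation $k_0$ are selected. Let $\mathcal S^{\alpha,k_0}$ be the family selected from $\mathcal D^\alpha$.

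The maximal selected descendants of a selected cube $P$ are disjoint. By the selection rule, their total measure is at most $\kappa\mu(E_P)\le(1-\eta)\mu(P)$. Remove them from $P$. The remaining sets are pairwise disjoint as $P$ ranges over $\mathcal S^{\alpha,k_0}$, so this family is $\eta$-sparse.

Every cube $Q$ of generation at least $k_0$ is contained in a selected cube $P$ with
$$\mu(Q\cap E_P)<\mu(Q)/\kappa.\tag{2}$$
If $Q$ is not selected, this is the selection rule. If $Q$ is selected, take $P=Q$ and use $\epsilon<1/\kappa$.

**Domination.** Fix $x,y,s,t$ with $\rho(x,y)<s<t$. Put $s_j=2^js$ and choose $n$ with $s_n\ge t$. For $0\le j<n$, let $Q_j$ be a cube given by (D2) for $B(y,s_j)$. Let $k_0$ be any integer not exceeding the generations of these finitely many cubes. Choose selected cubes $P_j\supset Q_j$ as in (2).

Since $B(y,s_j)\subset Q_j$ and $\mu(Q_j\cap E_{P_j})<\mu(Q_j)/\kappa\le\mu(B(y,s_j))$, we have
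$$B(y,s_j)\not\subset E_{P_j},\qquad x\in B(y,s_{j+1})\subset P_j.$$
Hence (1) gives
$$F(y,s_i,s_{j+1})\le c_{P_i}\qquad\text{whenever } i\le j\text{ and }P_i=P_j.\tag{3}$$

Start with $i=0$. Take the *last* $j$ with $P_j=P_i$, apply (3), and continue from $i=j+1$ until $i=n$. This partitions $[s_0,s_n]$ into intervals and uses no cube twice. By monotonicity and subadditivity,
$$F(y,s,t)\le F(y,s_0,s_n)\le\sum_\alpha\sum_{P\in\mathcal S^{\alpha,k_0}}c_P1_P(x).$$
This holds for all sufficiently negative $k_0$. Take the lower limit in $k_0$, and then the supremum over $y,s,t$. $\qquad\blacksquare$

## 4. Proof of Theorem B

Implicit constants depend only on $d$. By homogeneity in $f$, it suffices to show that $V_af\le V_0f+O(L)$ outside a set of measure $O(\|f\|_1)$.

### The exceptional set

Let $d\nu=|f|\,dz$, and define
$$G=\{x:\ \nu(B(x,t))\le t^d\text{ for all }t>0\},\qquad \delta(z)=\operatorname{dist}(z,G).$$
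The set $G$ is closed, and $|\mathbb R^d\setminus G|\lesssim\|f\|_1$ by the Hardy–Littlewood inequality. Consider the Marcinkiewicz integral
$$H(x)=\int\frac{\delta(z)}{|x-z|^{d+1}}\,d\nu(z).$$
Since $|x-z|\ge\delta(z)$ for $x\in G$, Tonelli's theorem gives
$$\int_GH(x)\,dx\le\int_{\{\delta>0\}}\delta(z)\int_{|x-z|\ge\delta(z)}\frac{dx}{|x-z|^{d+1}}\,d\nu(z)\lesssim\|f\|_1.$$
So outside a set of measure $O(\|f\|_1)$ we have
$$x\in G\quad\text{and}\quad H(x)\le1.\tag{4}$$

Fix such an $x$ for the rest of the proof, and put $dm(z)=|x-z|^{-d}\,d\nu(z)$. Since $x\in G$ and spheres are null sets,
$$m\{z:\ R\le|x-z|\le2R\}\le2^d\qquad(R>0).\tag{5}$$

### Thin shells

**Lemma.** *Let $R\ge3h>0$, and let $S$ be a measurable subset of $\{z:\ \big||x-z|-R\big|\le h\}$. Then*
$$m(S)^2\lesssim\int_S\frac{h+\delta(z)}{|x-z|}\,dm(z).$$

*Proof.* Put $\ell=h+\delta$. Since $\delta(z)\le|x-z|$, we have $h\le\ell\le2R$ on $S$. For $h\le u\le2R$, let $S(u)=\{z\in S:\ell(z)\le u\}$.

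Suppose that $B(w,u)$ meets $S(u)$. Then $\delta(w)\le2u$, so $B(w,u)$ lies in a ball of radius $3u$ centered in $G$. Thus $\nu(B(w,u))\le(3u)^d$. Also $\big||x-w|-R\big|\le2u$, which confines $w$ to a set of volume $O(uR^{d-1})$. By Tonelli's theorem,
$$\nu(S(u))=\frac1{|B(0,u)|}\int\nu\big(S(u)\cap B(w,u)\big)\,dw\lesssim uR^{d-1}.\tag{6}$$

Every pair $(z,z')\in S\times S$ satisfies $\ell(z')\le\ell(z)$ or $\ell(z)\le\ell(z')$. By symmetry and (6),
$$\nu(S)^2\le2\int_S\nu\big(S(\ell(z))\big)\,d\nu(z)\lesssim R^{d-1}\int_S\ell\,d\nu.$$
Divide by $R^{2d}$ and use that $|x-z|$ is comparable to $R$ on $S$. $\qquad\square$

### Moving the center from $y$ to $x$

Let $s\le t_1<\dots<t_J$ and $|x-y|<h$, where $h=as$. Put $\tau_j=\max(t_j,3h)$ and
$$A_j(p)=\{z:\ \tau_j<|p-z|\le\tau_{j+1}\},\qquad p\in\{x,y\}.$$
Then
$$Tf(y,t_j,t_{j+1})=Tf(x,\tau_j,\tau_{j+1})+\mathrm I_j+\mathrm{II}_j+\mathrm{III}_j,\tag{7}$$
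where
$$\begin{aligned}
\mathrm I_j&=\int_{t_j<|y-z|\le\min(t_{j+1},3h)}K(y,z)f(z)\,dz,\\
\mathrm{II}_j&=\int_{A_j(y)}\big(K(y,z)-K(x,z)\big)f(z)\,dz,\\
\mathrm{III}_j&=\int\big(1_{A_j(y)}-1_{A_j(x)}\big)(z)\,K(x,z)f(z)\,dz.
\end{aligned}$$
The first term on the right of (7) has $\ell^r$ norm in $j$ at most $V_0f(x)$. For each $p$, the sets $A_j(p)$ are pairwise disjoint and lie in $\{z:|x-z|>2h\}$.

*The near part.* By the size bound and $x\in G$,
$$\sum_j|\mathrm I_j|\le C_Ks^{-d}\,\nu(B(x,4h))\le(4a)^dC_K.$$

*The kernel error.* We may assume $e=|x-y|>0$. Averaging $\omega(v)\le\omega(u)+\omega(v-u)$ over $u\in[v/3,2v/3]$ gives $\omega(v)\le4\int_{v/3}^{2v/3}\omega(u)\,du/u$. By the smoothness bound, Tonelli's theorem and (5),
$$\begin{aligned}
\sum_j|\mathrm{II}_j|&\le\int_{|x-z|>2e}\omega\Big(\frac e{|x-z|}\Big)\,dm(z)\\
&\le4\int_0^1m\Big\{z:\ \frac e{3u}\le|x-z|\le\frac{2e}{3u}\Big\}\,\omega(u)\,\frac{du}u
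\ \le\ 2^{d+2}\|\omega\|_{\rm Dini}.
\end{aligned}$$

*The boundary error.* Let $S_j=A_j(x)\,\triangle\,A_j(y)$, so that $|\mathrm{III}_j|\le C_K\,m(S_j)$. Every point belongs to at most two of the sets $S_j$.

If $z\in S_j$, then $\tau_j$ or $\tau_{j+1}$ lies between $|x-z|$ and $|y-z|$, and hence within $h$ of $|x-z|$. So $S_j$ is a disjoint union of two sets to which the Lemma applies, with $R=\tau_j$ and $R=\tau_{j+1}$ respectively. By the Lemma, (5) and (4),
$$\sum_jm(S_j)^2\lesssim\int_{|x-z|>2h}\frac{h+\delta(z)}{|x-z|}\,dm(z)\le2^d\sum_{k\ge1}2^{-k}+H(x)\lesssim1.$$

Since $r\ge2$, the $\ell^r$ norm is dominated by both the $\ell^1$ and the $\ell^2$ norm. The three errors in (7) therefore have $\ell^r$ norm $O(L)$. Taking the supremum over $y$, $s$ and $(t_j)$ gives $V_af(x)\le V_0f(x)+O(L)$. $\qquad\blacksquare$

## 5. Proof of Corollary C

The function $F_f$ is monotone by definition. It is subadditive by Minkowski's inequality and the identity
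$$Tf(y,t_j,t_{j+1})=Tf(y,t_j\wedge u,t_{j+1}\wedge u)+Tf(y,t_j\vee u,t_{j+1}\vee u).$$
Since $F_f(y,s,t)$ depends only on the values of $f$ in $B(y,t)$, we have $\mathcal N_QF_f\le V_1(f1_Q)$. By Theorem B, $V_1$ has weak type $(1,1)$. So Theorem A applies with
$$c_Q=\epsilon^{-1}\|V_1\|_{L^1\to L^{1,\infty}}\langle|f|\rangle_Q.$$
As $\mathcal NF_f=V_1f$, the corollary follows. $\qquad\blacksquare$

**Remark.** One cannot shorten Section 4 to a pointwise bound $V_1f\lesssim V_0f+Mf$ when $r<\infty$. On $\mathbb R$, take $K(x,z)=1/(x-z)$ and
$$f(z)=\sum_{k=1}^N4^k\,1_{\{4^k<|z|<4^k+1\}}.$$
Then $Mf(0)\lesssim1$, and $V_0f(0)=0$ because $f$ is even. But $|Tf(1,4^k-1,4^k)|\ge1$ for $1\le k\le N$, so $V_1f(0)\ge N^{1/r}$. Some additional quantity, such as $H$, is therefore needed.
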